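\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm i}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ps}{\mathsf s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bG}{\overline\Gamma}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\title{Propagation Length of Interface Modes in Disordered Honeycomb Photonic Structures}
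\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, we determine how far a valley-Hall interface mode travels in a photonic structure with random fabrication errors. Two honeycomb lattices of impenetrable obstacles, rotated by the angles $\pm\eps$, are joined along a zigzag interface, and the obstacles of a long sample are deformed independently by an amount $\sigma$. We assume nondegeneracy and the global no-fold condition at the Dirac point. For generic deformations we prove that the propagation length is $(b_*\sigma^2\eps)^{-1}$ as $\eps\to0$, with an explicit constant $b_*$, and that on this scale the transmitted power follows the law given by Brownian motion in the hyperbolic plane. This holds for all $\sigma\le\eps^{5/6}$, which includes disorder much stronger than the band gap. For $\sigma\le c_0\eps$ we also obtain the sharp asymptotics of the Lyapunov exponent. We then identify a protected class of errors. For deformations that are odd under the mirror parallel to the interface, such as errors in the rotation angles, the backscattering rate drops to $O(\sigma^2\eps^3+\sigma^4\eps\log^2\eps)$, and the power $\eps^3$ is optimal in this class. The proof combines Green function estimates that are uniform in $\eps$ with a gluing formula for the transfer matrices of adjacent samples.
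\end{abstract}

\section{Introduction and outline}

\subsection{Background and motivation}
A honeycomb photonic crystal with Dirac points acquires a band gap when one of its spatial symmetries is broken. If the symmetry is broken in opposite ways on the two sides of a line, the line guides waves at frequencies in the gap. This analog of the quantum valley Hall effect \cite{MS} needs no magnetic material, and it is widely used in the design of optical waveguides. The existence of the guided modes was proved for slowly varying domain walls in \cite{FLW,LWZ,DW}. For a sharp interface between two lattices of rotated obstacles it was proved by Li, Lin, Qiu and Zhang \cite{LLQZ}, and this is the structure studied here.

The interest in these modes rests on the expectation that they are robust. Index theory does not settle the matter. The two valleys carry modes in opposite directions, and the spectral flow of the interface is zero \cite{LLZ}. Stability under perturbations that are periodic along the interface is treated in \cite{LLZ} for nonzero spectral flow, and the persistence of valley-Hall modes at a single bend of angle $2\pi/3$ was established by Ammari and Qiu \cite{AQ}. A fabricated structure, however, has a small error at every obstacle. Its effect has been studied numerically \cite{Arregui} and experimentally \cite{Rosiek}, where strong backscattering was observed; see also \cite{Hu}. In the physics literature the loss is usually estimated by a first-order perturbation formula \cite{Hughes}. The basic questions are quantitative. Over what distance does the mode survive? How does this distance depend on the gap and on the size of the errors? Against which errors is the mode actually protected?

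For one-dimensional media such questions have classical answers. The weak-disorder expansion of the Lyapunov exponent can be found in \cite{PF}, and the law of the transmitted power goes back to \cite{GV,Pap}. Diffusion limits have also been obtained for lattice wires \cite{BDR,SV}, for acoustic waveguides with random walls \cite{ABG}, and for Dirac models of edge states \cite{Bal}. In these works the unperturbed guide is fixed while the disorder tends to zero. A valley-Hall guide has a second small parameter, the gap $\eps$. Its mode covers about $1/\eps$ rows of obstacles, evanescent fields couple obstacles at distance $1/\eps$, and the disorder may be as large as the gap or larger. Moreover, backscattering passes from one valley to the other, so it is absent from a one-valley Dirac model.

In this work, we answer the three questions for the Helmholtz equation itself, with errors that are uniform in the two parameters. To our knowledge, no asymptotic formula for the propagation length of a valley-Hall mode in a random structure has been proved before.

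\subsection{Outline}
\subsubsection{The transmission law}
We attach to the joint structure a backscattering rate $\Gamma$, which is the formula of \cite{Hughes} for impenetrable obstacles. We prove that the power transmitted through $L$ periods is governed by the single number $\Gamma L$, and that $\Gamma$ gives the rate of its exponential decay (Theorem \ref{thm:law}).

\subsubsection{Two classes of disorder}
The size of $\Gamma$ is decided by one boundary integral of the Bloch modes at the Dirac point (Theorem \ref{thm:rate}). If the integral is nonzero, then $\Gamma\asymp\sigma^2\eps$. The mirror symmetry of the obstacle forces it to vanish for every odd deformation, and then $\Gamma=O(\sigma^2\eps^3)$. For errors comparable to the gap, the mode therefore travels about $\eps^{-3}$ periods in the first case and at least $\eps^{-5}/\log^2\eps$ periods, up to a constant, in the second.

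\subsubsection{The method}
Section \ref{sec:floquet} develops the Floquet theory of the clean interface with bounds uniform in $\eps$. It uses a reduction to a Dirac operator, as in \cite{FLW,DW}, and Rouch\'e's theorem, as in \cite{LLQZ}. Section \ref{sec:rate} evaluates $\Gamma$. The central step is in Section \ref{sec:transfer}. There we show that the transfer matrix of two adjacent samples of arbitrary lengths is the product of their transfer matrices, up to a factor that is of second order in the disorder. In Section \ref{sec:proof} we double the length of the sample repeatedly, in the spirit of the scaling argument of \cite{ATAF}. Thus perturbation theory is used only over the length $1/\eps$, which is far shorter than the propagation length.

\subsection{Notations}
$\ps_1,\ps_2,\ps_3$: the Pauli matrices.\\
$R_\theta$: the counterclockwise rotation by $\theta$; \ $x^\perp:=(-x_2,x_1)$; \ $F(x_1,x_2):=(x_1,-x_2)$.\\
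$\nu$: the unit normal pointing out of an obstacle.\\
$\fl:=1+\log(1/\eps)$, \ $Q:=1+\sigma/\eps$, \ $\ell_0:=\lceil1/\eps\rceil$.\\
$\|\cdot\|_p$: the $L^p$ norm on the probability space.\\
$C$, $c$: positive constants independent of $\eps$, $\sigma$, the energy, and the size of the sample.

\section{Main results}\label{sec:main}

\subsection{The honeycomb lattice of impenetrable obstacles}
Let $a=\sqrt3/2$. The lattice $\Lambda$ consists of the points
\[
z_j=\Big(n+\frac{1-(-1)^m}{4},\,am\Big),\qquad j=(n,m)\in\bbZ^2 .
\]
We call $n$ the column and $m$ the row of $j$. The hexagonal cell centered at $z_j$ is denoted by $C_j$; its area is $a$. Let $D\Subset C_0$ be a smooth simply connected domain invariant under $R_{2\pi/3}$ and $F$, and let $\Omega=\bbR^2\setminus(\overline D+\Lambda)$. We write $\Lambda^*$ for the dual lattice and $K=(4\pi/3,0)$. Up to a rigid motion, this is the geometry of \cite{LLQZ}.

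\begin{assumption}\label{ass}
The Dirichlet Laplacian in $\Omega$ has an energy $\lambda_*$ with the following properties.
\begin{itemize}
\item[(i)] $\lambda_*$ is a Bloch eigenvalue only at the quasimomenta $\pm K+\Lambda^*$.
\item[(ii)] The eigenspace at $K$ is spanned by $w_1$ and $w_2=w_1\circ F$, where $w_1\circ R_{2\pi/3}^{-1}=e^{2\pi\im/3}w_1$ and $\|w_1\|_{L^2(C_0\setminus D)}=1$.
\item[(iii)] The following two constants are nonzero:
\[
v_*:=-2\im\int_{C_0\setminus D}\overline{w_2}\,\partial_1w_1\,dx,\qquad
t_*:=\int_{\partial D}(x^\perp\cdot\nu)\,|\partial_\nu w_1|^2\,ds .
\]
\end{itemize}
\end{assumption}

\begin{remark}
Parts (ii) and (iii) describe a Dirac point that is opened by rotating the obstacles, as in \cite{LLQZ}. Part (i) is the global no-fold condition, in the form used in \cite{AQ,LLZ}. It is stronger than the directional condition of \cite{LLQZ}, and it makes the gap complete, so that disorder cannot radiate into the bulk. It is a restriction on $D$, which we assume and do not verify.
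\end{remark}

In the basis $w_1,w_2$, the matrices of $-2\im\partial_1$, of $-2\im\partial_2$, and of the form $\int_{\partial D}(x^\perp\cdot\nu)\partial_\nu u\,\partial_\nu\overline{u'}\,ds$ are
\begin{equation}\label{eq:pauli}
v_*\ps_1,\qquad \iota v_*\ps_2,\qquad t_*\ps_3,
\end{equation}
where $v_*\in\bbR$ and $\iota=\pm1$. Indeed, the rotation symmetry makes the first two off-diagonal, with entries differing by a factor $\pm\im$, and the third diagonal. The mirror acts as $\ps_1$; it commutes with the first matrix and anticommutes with the other two. In particular the two bands form a cone of slope $|v_*|$. We set
\[
\mu:=|t_*/v_*|,\qquad \varsigma:=-\sgn(\iota v_*t_*),\qquad w:=(w_1+\varsigma w_2)/\sqrt2 .
\]
Note that $w\circ F=\varsigma w$.

\subsection{The joint structure with random obstacles}
In the \emph{clean} joint structure, the obstacle at $j=(n,m)$ is $z_j+R_{\pm\eps}D$, with the sign $+$ for $m\ge0$ and $-$ for $m<0$. We fix $h_0<|t_*|$ and consider the energies
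\[
\lambda=\lambda_*+\eps h,\qquad |h|\le h_0 .
\]
A solution of $-\Delta u=\lambda u$ with the Dirichlet condition is called \emph{bounded} if its $H^1$ norms over the columns of cells are uniformly bounded. We show in Section \ref{sec:floquet} that the bounded solutions of the clean structure are
\[
\Psi\mathbf c:=c_1\psi+c_2\overline\psi,\qquad \mathbf c\in\bbC^2 .
\]
Here $\psi$ is the right-going interface mode, normalized by $2\operatorname{Im}\int\overline\psi\,\partial_1\psi\,dx_2=1$.

To describe the errors, let $\Phi_p$, $p\in\bbR^q$, be a smooth family of diffeomorphisms of the plane with $\Phi_0=\mathrm{id}$. Its normal velocity on $\partial D$ is $g_p:=\nu\cdot\partial_s\Phi_{sp}|_{s=0}$. Let $\omega_j$ be independent copies of a random vector $\omega\in\bbR^q$ with $|\omega|\le1$ and $\bbE\,\omega=0$. The law of $\omega$ is otherwise arbitrary. A \emph{sample} of length $L$ is obtained from the clean structure by the replacement
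\[
z_j+R_{\pm\eps}D\ \longrightarrow\ z_j+R_{\pm\eps}\Phi_{\sigma\omega_j}D,\qquad 0\le n<L,\quad |m|\le W .
\]
This covers errors of size, position, orientation and shape. With a small constant $c_0$, we consider two regimes:
\begin{itemize}
\item[(I)] $0<\sigma\le c_0\eps$, \ $\eps^{-2}\le W\le\infty$, \ and $L$ is arbitrary;
\item[(II)] $c_0\eps<\sigma\le\eps^{5/6}$, \ $\eps^{-2}\le W\le\eps^{-10}$, \ and $L\le\eps^{-10}$.
\end{itemize}
In regime (II) the error at a single obstacle may be far larger than the rotation that distinguishes the two crystals.

We say that the sample has a \emph{transfer matrix} $M$ if, for every $\mathbf c$, exactly one bounded solution is asymptotic to $\Psi\mathbf c$ as $x_1\to-\infty$, and this solution is asymptotic to $\Psi M\mathbf c$ as $x_1\to+\infty$. Since the equation is real and conserves flux, $M\in SU(1,1)$. The fraction of the incident power that is transmitted is
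\[
\tau_L:=|M_{11}|^{-2}.
\]
We will see that $M$ always exists in regime (I). In regime (II) it exists outside an event whose probability is smaller than any power of $\eps$, and we put $M=I$ when it does not exist.

\subsection{The transmission law}
Let $D_m$ be the clean obstacle at $j=(0,m)$, and carry $g_p$ to $\partial D_m$ by the rigid motion. We define the backscattering rate
\begin{equation}\label{eq:Gamma}
\Gamma:=\sigma^2\sum_{|m|\le W}\bbE\,|B_m(g_\omega)|^2,\qquad
B_m(g):=\int_{\partial D_m}g\,(\partial_\nu\psi)^2\,ds ,
\end{equation}
and the error parameters
\begin{equation}\label{eq:delta}
\delta:=\sigma^2Q^4\fl,\qquad \bG:=\Gamma+\eps\delta^2,\qquad
\eta:=\delta^{1/3}\,\bG+\delta\,(\eps\bG)^{1/2}.
\end{equation}
In both regimes $\delta/\sigma\le C\eps^{1/6}\fl$. Note that $\eta=o(\Gamma)$ as soon as $\eps\to0$ and $\eps\delta^2=o(\Gamma)$.

Consider the Brownian motion whose generator is the Laplacian of the hyperbolic plane of curvature $-1$. Let $\varrho_s$ be its distance from the starting point at time $s$, and put $T_s:=\cosh^{-2}(\varrho_s/2)$.

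\begin{thm}\label{thm:law}
Let Assumption \ref{ass} hold. There is $c_0>0$ such that the following statements hold for sufficiently small $\eps$, uniformly for $|h|\le h_0$.
\begin{itemize}
\item[(i)] In both regimes, $\bbE(1-\tau_L)\le C\,\bG\,(L+\eps^{-1})$.
\item[(ii)] In both regimes, for every $f\in C_c^\infty((0,1])$,
\[
\big|\bbE f(\tau_L)-\bbE f(T_{\Gamma L})\big|\le C_f\,(\eta L+\delta^{1/3}).
\]
\item[(iii)] In regime (I), the Lyapunov exponent $\gamma:=\lim_{L\to\infty}L^{-1}\log(1/\tau_L)$ exists almost surely, is not random, and satisfies $|\gamma-\Gamma|\le C\eta$.
\end{itemize}
\end{thm}

\subsection{The backscattering rate and the protected class}
Define
\begin{equation}\label{eq:bstar}
b_*:=\frac{\sqrt3\,|t_*|}{4\,|v_*|^3}\;\bbE\,\Big|\int_{\partial D}g_\omega\,(\partial_\nu w)^2\,ds\Big|^2 .
\end{equation}
A function $g$ on $\partial D$ is called \emph{odd} if $g\circ F=-g$. The normal velocities of a rotation and of a displacement perpendicular to the mirror axis are odd.

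\begin{thm}\label{thm:rate}
Let Assumption \ref{ass} hold. As $\eps\to0$, uniformly for $|h|\le h_0$,
\begin{equation}\label{eq:rate}
\sqrt\Gamma=\sigma\sqrt\eps\,\big(\sqrt{b_*}+O(\eps)\big).
\end{equation}
If $g_\omega$ is almost surely odd, then $b_*=0$ and $\Gamma\le C\sigma^2\eps^3$. This order is optimal: there are smooth odd functions $g_1,\dots,g_q$ such that $\Gamma\ge c\,\sigma^2\eps^3$ for small $\eps$, whenever $g_p=\sum p_ig_i$ and the covariance of $\omega$ is nondegenerate.
\end{thm}

By unique continuation, $\partial_\nu w\not\equiv0$ on $\partial D$. Hence $b_*>0$ unless $g_\omega$ is confined to a fixed proper closed subspace. For instance, $b_*>0$ for a bump of random height on a short arc where $\partial_\nu w\ne0$. The two theorems and \eqref{eq:delta} give the following dichotomy.

\begin{coro}\label{coro}
Let Assumption \ref{ass} hold and let $\eps\to0$.
\begin{itemize}
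\item[(i)] Suppose $b_*>0$. If $\sigma\le\eps^{5/6}$ and $b_*\sigma^2\eps L\to s<\infty$, then $\tau_L$ converges in law to $T_s$. In regime (I),
\[
\gamma=b_*\,\sigma^2\eps\,(1+o(1)).
\]
\item[(ii)] Suppose $b_*=0$, which holds for odd deformations. If $\sigma=O(\eps)$ and $(\sigma^2\eps^3+\sigma^4\eps\fl^2)L\to0$, then $\tau_L\to1$ in probability. In regime (I),
\[
\gamma\le C(\sigma^2\eps^3+\sigma^4\eps\fl^2).
\]
If moreover $\Gamma\ge c\,\sigma^2\eps^3$ and $\sigma\fl=o(\eps)$, then $\gamma=\Gamma(1+o(1))\asymp\sigma^2\eps^3$, and $\tau_L$ converges in law to $T_s$ when $\Gamma L\to s$.
\end{itemize}
\end{coro}

\begin{remark}
For generic errors of a given size $\sigma$, the propagation length increases when the gap is made \emph{narrower}, because the mode spreads over more obstacles. By (i), this continues after the gap has become smaller than the errors, at least down to $\eps=\sigma^{6/5}$.
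\end{remark}

\subsection{Extension of results to other settings}
For a fixed structure no Dirac point is needed, and the rotation angle may be large.

\begin{thm}\label{thm:fixed}
Fix a clean joint structure with rotation angles $\pm\theta_0$, whose obstacles are compactly contained in their cells, and an energy $\lambda$ in a common spectral gap of the two crystals. Suppose that interface modes of energy $\lambda$ occur only at two quasimomenta $\pm k$ modulo $2\pi$, that they are simple and carry nonzero flux, and that $e^{4\im k}\ne1$. Then, for small $\sigma$ and any $W\le\infty$, the three conclusions of Theorem \ref{thm:law} hold with $\eps$ replaced by $1$. In particular, $\gamma=\Gamma+O(\sigma^{8/3})$.
\end{thm}

We do not claim that the exponent $5/6$ is optimal. For errors in the rotation angles alone, we prove the upper bound in Corollary \ref{coro}(ii) but no matching lower bound. The armchair interface, for which $e^{2\im k}$ is close to $1$, is not covered.

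\section{Floquet theory and the Green operators of the clean structure}\label{sec:floquet}
In this section, we construct the interface mode and prove the estimates on the Green operators that are used in the rest of the paper.

\subsection{Reduction to a fixed domain}
For small $(\theta,p)$, choose a diffeomorphism of $C_0$ that maps $D$ onto $R_\theta\Phi_pD$. We take it to depend smoothly on $(\theta,p)$, to be the identity near $\partial C_0$, and to be the identity for $(\theta,p)=0$. After this change of variables in every cell, all functions are defined on $\Omega$. The form of $-\Delta-\lambda$ becomes a sum of forms $\mathfrak q_j(\theta_j,p_j)$, each bounded on $H^1(C_j\cap\Omega)$ and smooth in the parameters. If $u,u'$ come from solutions in a cell with obstacle $R_\theta D$, Hadamard's formula \cite{HP} gives
\begin{equation}\label{eq:hadamard}
\partial_s\mathfrak q_0(\theta,sp)[u,u']\big|_{s=0}=\int_{\partial(R_\theta D)}g_p\,\partial_\nu u\,\partial_\nu\overline{u'}\,ds ,
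\end{equation}
where the right side is computed in the original variables. The same formula holds for $\partial_\theta\mathfrak q_0$, with the velocity $x^\perp\cdot\nu$.

Let $\cL_0:H^1_0(\Omega)\to H^{-1}(\Omega)$ be the operator $-\Delta-\lambda_*$, and let $\cL$ be the operator of the clean joint structure at the energy $\lambda$. Then $\|\cL-\cL_0\|\le C\eps$. We regard $H_0^1(\Omega)$ as a subspace of
\[
\cX:=\bigoplus_jH^1(C_j\cap\Omega).
\]
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of $\cX$, and $|u|_j$ for the norm of the $j$-th component. An element $f\in\cX$ is identified with the functional $\langle f,\cdot\rangle$. The equation of a sample is then $(\cL+V)u=0$ with $V=\bigoplus V_j$. The $V_j$ are independent real self-adjoint operators, they vanish outside the sample, and
\begin{equation}\label{eq:V}
\|V_j\|\le C\sigma,\qquad\|\bbE V_j\|\le C\sigma^2 .
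\end{equation}
We put $V^0:=V-\bbE V$.

For $k\in\bbC$, let $\cH_k$ be the space of functions that vanish on $\partial\Omega$ and satisfy $u(x_1+1,x_2)=e^{\im k}u(x)$. It carries the $H^1$ norm of the column $n=0$. Dual norms are denoted by $\|\cdot\|_{-1}$.

\subsection{Envelopes of the Bloch modes}
Let $\cW$ be the span of $w_1,w_2,w_3:=\overline{w_1}$ and $w_4:=\overline{w_2}$.

\begin{lemma}\label{lem:envelope}
\begin{itemize}
\item[(i)] Every $u\in H_0^1(\Omega)$ can be written as $u=\sum_{i=1}^4A_iw_i+u^\perp$, where the Fourier transforms of the $A_i$ are supported in the unit disc and
\[
\|A\|_{L^2}\le C\|u\|,\qquad\|\nabla A\|_{L^2}+\|u^\perp\|\le C\|\cL_0u\|_{-1}.
\]
\item[(ii)] The same holds for $u\in\cH_{4\pi/3}$, with $A_3=A_4=0$ and with $A_1,A_2$ depending only on $x_2$.
\item[(iii)] For real $k$, the inverse of $\cL_0$ on $\cH_k$ has norm at most $C/\dist(k,\pm\frac{4\pi}3+2\pi\bbZ)$.
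\end{itemize}
\end{lemma}
\begin{proof}
Decompose $u$ into Bloch components $u_{\mathbf p}$. Assumption \ref{ass}(i) and the conical shape of the bands give
\[
\dist(\mathbf p,\pm K+\Lambda^*)\,\|u_{\mathbf p}\|\le C\|\cL_0u_{\mathbf p}\|_{-1},
\]
which implies (iii). For $\mathbf p=K+\xi$ with $|\xi|\le1$, write $e^{-\im\xi\cdot x}u_{\mathbf p}=\widehat A_1(\xi)w_1+\widehat A_2(\xi)w_2+r_\xi$, where $r_\xi$ is $L^2$-orthogonal to $w_1,w_2$. The operator $\cL_0$ is invertible on the orthogonal complement of $w_1,w_2$, and conjugation by $e^{\im\xi\cdot x}$ changes it by $O(|\xi|)$. Hence
\[
|\xi||\widehat A(\xi)|+\|r_\xi\|\le C\|\cL_0u_{\mathbf p}\|_{-1}.
\]
We do the same near $-K$ and put all remaining components into $u^\perp$. Plancherel's theorem gives (i). For (ii) we use only the quasimomenta $K+(0,\xi_2)$, which avoid $-K+\Lambda^*$.
\end{proof}

For $\zeta\in\bbC$, let $\cL(\zeta):=e^{-\im\eps\zeta x_1}\cL e^{\im\eps\zeta x_1}$, acting on $\cH_{4\pi/3}$. For $\alpha\in H^1(\bbR;\bbC^2)$, define
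\[
U\alpha:=\sqrt{\eps a}\sum_{i=1,2}\alpha_i(\eps x_2)w_i,\qquad
\cD(\zeta):=v_*\zeta\ps_1-\im\iota v_*\ps_2\partial_Y+t_*\sgn(Y)\ps_3 .
\]
The next lemma is proved in Appendix \ref{app:twoscale}. Parentheses denote $L^2$ inner products.

\begin{lemma}\label{lem:twoscale}
Uniformly for bounded $\zeta$,
\begin{gather*}
\|U\alpha\|\le C(\|\alpha\|_{L^2}+\eps\|\alpha'\|_{L^2}),\qquad\|\cL(\zeta)U\alpha\|_{-1}\le C\eps\|\alpha\|_{H^1},\\
(U\alpha,U\beta)=(\alpha,\beta)+O(\eps)\|\alpha\|_{H^1}\|\beta\|_{H^1},\\
\langle\cL(\zeta)U\alpha,U\beta\rangle=\eps\big((\cD(\zeta)-h)\alpha,\beta\big)+O(\eps^2)\|\alpha\|_{H^1}\|\beta\|_{H^1}.
\end{gather*}
\end{lemma}

The square of $\cD(0)$ is $-v_*^2\partial_Y^2+t_*^2$ plus a point interaction at $Y=0$ of strength $2\iota v_*t_*\ps_1$. Therefore the only spectrum of $\cD(0)$ in $(-|t_*|,|t_*|)$ is the simple eigenvalue $0$, with the normalized eigenfunction
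\[
\alpha_0(Y)=\sqrt{\mu/2}\;e^{-\mu|Y|}(1,\varsigma)^T .
\]
We have $\cD(\zeta)\alpha_0=\varsigma v_*\zeta\,\alpha_0$. Since $\ps_1$ anticommutes with $\cD(0)$, we also have $\cD(\zeta)^2\ge t_*^2$ on $\alpha_0^\perp$ for real $\zeta$. Consequently $\cD(\zeta)-h$ is invertible on $\alpha_0^\perp$ for
\[
|\operatorname{Im}\zeta|\le\kappa:=\frac{|t_*|-h_0}{2|v_*|}.
\]

\subsection{The interface mode}
Put $\varphi:=U\alpha_0=\sqrt{\eps\mu a}\,e^{-\mu\eps|x_2|}w$.

\begin{prop}\label{prop:mode}
For small $\eps$, the inverse of $\cL$ on $\cH_k$ has exactly two poles in the strip $|\operatorname{Im}k|\le\kappa\eps$, modulo $2\pi$. They are simple and real, and are located at $\pm k_\eps$ with $k_\eps=\frac{4\pi}3+O(\eps)$. On the lines $|\operatorname{Im}k|=\kappa\eps$ the norm of the inverse is at most $C/\eps$. The kernel at $k_\eps$ is spanned by $e^{\im(k_\eps-4\pi/3)x_1}y$, where
\begin{equation}\label{eq:mode}
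\|y-\varphi\|\le C\eps\quad\text{in }\cH_{4\pi/3},
\end{equation}
and the flux of this mode is $\varsigma v_*+O(\eps)$.
\end{prop}
\begin{proof}
Let $r_0$ be a large constant. If $\operatorname{Re}k$ has distance at least $r_0\eps$ from $\pm\frac{4\pi}3+2\pi\bbZ$, then Lemma \ref{lem:envelope}(iii) and a Neumann series give the bound $C/\eps$. By complex conjugation it remains to study $\cL(\zeta)$ on the rectangle $|\operatorname{Re}\zeta|\le r_0$, $|\operatorname{Im}\zeta|\le\kappa$.

Let $\pi_0$ be the orthogonal projection onto $\alpha_0$. For a large constant $b$, the operator $\widetilde\cD:=\cD(\zeta)-h+b\pi_0$ is invertible on the whole rectangle. Its inverse is bounded from $L^2$ to $H^1$ and, by duality, from $H^{-1}$ to $L^2$. Set
\[
\widetilde\cL:=\cL(\zeta)+\eps b\,(\cdot,\varphi)\varphi .
\]
Suppose $\widetilde\cL u=f$, and let $X:=\|u\|+\|f\|_{-1}/\eps$. Then $\|\cL_0u\|_{-1}\le C\eps X$. By Lemma \ref{lem:envelope}(ii), $u=U\alpha+u^\perp$ with $\|\alpha\|_{H^1}\le CX$ and $\|u^\perp\|\le C\eps X$. Testing the equation with $U\beta$ and applying Lemma \ref{lem:twoscale}, we obtain
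\begin{equation}\label{eq:tested}
(\widetilde\cD\alpha,\beta)=\eps^{-1}\langle f,U\beta\rangle+O(\eps X)\|\beta\|_{H^1}.
\end{equation}
Thus $\|\alpha\|_{L^2}\le C(\|f\|_{-1}/\eps+\eps X)$, and hence $\|u\|\le C\|f\|_{-1}/\eps$. The adjoint obeys the same estimate, so $\widetilde\cL$ is invertible and $\|\widetilde\cL^{-1}\|\le C/\eps$.

Let $y_\zeta:=\eps b\,\widetilde\cL^{-1}\varphi$. Taking $f=\eps b\varphi$ in \eqref{eq:tested} gives
\[
y_\zeta=\frac{b}{\varsigma v_*\zeta-h+b}\,\varphi+O(\eps),\qquad
E(\zeta):=1-(y_\zeta,\varphi)=\frac{\varsigma v_*\zeta-h}{\varsigma v_*\zeta-h+b}+O(\eps).
\]
The function $E$ is analytic, and
\[
\cL(\zeta)^{-1}=\widetilde\cL^{-1}+E(\zeta)^{-1}(\widetilde\cL^{-1}\,\cdot\,,\varphi)\,y_\zeta .
\]
This is $O(1/\eps)$ on the boundary of the rectangle. By Rouch\'e's theorem $E$ has exactly one zero inside. The zero is simple and equals $h/(\varsigma v_*)+O(\eps)$. It is real because $E(\overline\zeta)=\overline{E(\zeta)}$. At this zero, $y:=y_\zeta$ spans the kernel and satisfies \eqref{eq:mode}. The flux of the mode is the integral of $2\operatorname{Im}(\overline u\,\partial_1u)$ over one column. By \eqref{eq:mode} and \eqref{eq:pauli} it equals $\varsigma v_*+O(\eps)$.
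\end{proof}

We define $\psi$ as this mode or its conjugate, whichever has positive flux, normalized to flux one. Its quasimomentum $k=\pm k_\eps$ satisfies
\begin{equation}\label{eq:psi}
|e^{2\im k}-1|\ge c,\qquad|e^{4\im k}-1|\ge c,\qquad
\sum_m|\psi|_{(n,m)}^2\le C,\qquad|\psi|_j\le C\sqrt\eps .
\end{equation}

\subsection{The Green operators}
Let $\rho_\pm$ denote multiplication by $e^{\mp\kappa\eps n}$ on the cells of column $n$. We use the Floquet transform in $x_1$ along the lines $\operatorname{Im}k=\mp\kappa\eps$, as in \cite{Kuchment,FJ}. By Proposition \ref{prop:mode}, $\cL$ has an inverse $G_\pm$ on the space with the norm $\|\rho_\pm u\|$. For a source in finitely many columns, $G_+f$ decays to the left and $G_-f$ decays to the right. We put $\widehat G_\pm:=\rho_\pm G_\pm\rho_\pm^{-1}$, an operator on $\cX$.

\begin{prop}\label{prop:green}
\begin{itemize}
\item[(i)] $\|\widehat G_\pm\|\le C/\eps$ and $\widehat G_+^*=\widehat G_-$. On sources supported in finitely many columns,
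\begin{equation}\label{eq:jump}
G_+-G_-=\im\Psi\ps_3\Psi^*,\qquad\Psi^*f:=(\langle f,\psi\rangle,\langle f,\overline\psi\rangle)^T .
\end{equation}
The bounded solutions of $\cL u=0$ are the functions $\Psi\mathbf c$.
\item[(ii)] $|\widehat G_\pm f|_j\le C\sqrt\fl\,\|f\|$ for all $f$ and $j$. By duality, $\|\widehat G_\pm f\|\le C\sqrt\fl\,\|f\|$ if $f$ is supported in one cell.
\item[(iii)] Divide $\bbZ^2$ into squares $\cQ$ of side $\ell$, and let $\dist_\cQ$ be the distance in $\bigoplus_{j\in\cQ}H^1(C_j\cap\Omega)$. Then
\[
\sum_\cQ\dist_\cQ(\widehat G_\pm f,\cW)^2\le C\ell^2\|f\|^2 .
\]
\end{itemize}
\end{prop}
\begin{proof}
The norm bound follows from Proposition \ref{prop:mode} and Plancherel's theorem. The difference $G_+-G_-$ is $\im$ times the sum of the residues at the two poles. The derivative of the fiber form with respect to $k$, evaluated on a mode, is its flux. The residues are therefore $\psi\langle\cdot,\psi\rangle$ and $-\overline\psi\langle\cdot,\overline\psi\rangle$, which proves \eqref{eq:jump}. Let $u$ be a bounded solution, let $\chi(x_1)$ be a smooth step from $0$ to $1$, and put $f=\cL(\chi u)$. Then $\chi u=G_+f$ and $(1-\chi)u=-G_-f$, so $u$ lies in the range of $\Psi$.

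For (ii) and (iii), let $u:=e^{\mp\kappa\eps x_1}G_\pm\rho_\pm^{-1}f\in H_0^1(\Omega)$. It differs from $\widehat G_\pm f$ by $O(\eps\|u\|)$ in $\cX$, and
\[
\eps\|u\|+\|\cL_0u\|_{-1}\le C\|f\| .
\]
By Lemma \ref{lem:envelope}(i), $\widehat G_\pm f$ equals $\sum A_iw_i$ up to an error of norm $C\|f\|$, where $\eps\|A\|_{L^2}+\|\nabla A\|_{L^2}\le C\|f\|$. Since $\int_{|\xi|\le1}(\eps^2+|\xi|^2)^{-1}d\xi\le C\fl$, the Cauchy--Schwarz inequality gives $|A|+|\nabla A|\le C\sqrt\fl\,\|f\|$ pointwise. This proves (ii). Poincar\'e's inequality for $A$ on rectangles containing the squares proves (iii).
\end{proof}

\section{The backscattering rate}\label{sec:rate}
In this section, we prove Theorem \ref{thm:rate}, except for the optimality statement, which is proved in Appendix \ref{app:sharp}.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Conjugating $\psi$ does not change $|B_m|$, so we may work with the mode of Proposition \ref{prop:mode}. By \eqref{eq:mode}, its restriction to the cell $(0,m)$, translated to $C_0$, has the form $c_mw+y_m$, where
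\[
|c_m|^2=\eps\mu a\,e^{-2\mu\eps a|m|},\qquad\sum_m\|y_m\|_{H^1}^2\le C\eps^2 .
\]
By \eqref{eq:hadamard}, $B_m(g_p)$ is the value at $(\psi,\overline\psi)$ of a bounded form on $H^1(C_0\setminus D)$ that depends smoothly on the rotation angle. Hence, for $|p|\le1$,
\[
B_m(g_p)=\frac{c_m^2}{|v_*|}\int_{\partial D}g_p(\partial_\nu w)^2\,ds+O\big(\eps|c_m|^2+\sqrt\eps\,\|y_m\|_{H^1}\big).
\]
The $\ell^2$ norm of the error is $O(\eps^{3/2})$. Since $W\ge\eps^{-2}$,
\[
\sum_{|m|\le W}|c_m|^4=\tfrac12\eps\mu a\,(1+O(\eps)).
\]
As $\mu a/(2v_*^2)=\sqrt3|t_*|/(4|v_*|^3)$, this proves \eqref{eq:rate}. Finally, $w\circ F=\pm w$, so $(\partial_\nu w)^2$ is even and its integral against an odd function vanishes.
\end{proof}

\section{Transfer matrices of random samples}\label{sec:transfer}
In this section, we compare the transfer matrix of two adjacent samples with the product of their transfer matrices, and we expand the transfer matrix of a short sample.

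A sample may now occupy any interval of columns, of length at most $C\eps^{-10}$ in regime (II). After a translation, let the sample $A$ lie in $n<0$ and the sample $B$ in $n\ge0$. Either may be empty. Their union is denoted by $AB$. We introduce
\[
G:=G_-\mathbf 1_{n<0}+G_+\mathbf 1_{n\ge0},\qquad\|u\|_*:=\|e^{-\kappa\eps|n|}u\| .
\]
Proposition \ref{prop:green} and \eqref{eq:psi} give $\|G\|_*\le C/\eps$ and $\|\Psi\|_*\le C\eps^{-1/2}$.

We use the Marcinkiewicz--Zygmund inequality \cite{dlPG}: for independent centered random variables in a Hilbert space and $2\le p<\infty$,
\begin{equation}\label{eq:MZ}
\Big\|\sum X_j\Big\|_p\le C_p\Big(\sum\|X_j\|_p^2\Big)^{1/2}.
\end{equation}

\subsection{Solvability of the scattering problem}

\begin{lemma}\label{lem:solve}
There is an event $\cB$, empty in regime (I) and of probability $O(\eps^N)$ for every $N$ in regime (II), outside which
\begin{equation}\label{eq:inverse}
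\|(1+GV)^{-1}\|_*\le CQ,\qquad\|(1+GV)^{-1}G\|_*\le C/\eps
\end{equation}
for each of $V=V_A$, $V_B$, $V_A+V_B$.
\end{lemma}
\begin{proof}
In regime (I), $\|GV\|_*\le Cc_0\le1/2$, and a Neumann series suffices.

Consider regime (II). We claim that, for any fixed numbers $\vartheta_j\in[0,1]$ and any two choices of sign,
\begin{equation}\label{eq:GVG}
\|\widehat G_\pm\,\vartheta V^0\,\widehat G_\pm\|\le C\sigma\eps^{-3/2}\fl
\end{equation}
outside an event of the stated probability. Divide $\bbZ^2$ into squares $\cQ$ of side $\ell=\lceil\eps^{-1/2}\rceil$. At most $C\eps^{-20}$ of them meet the sample. By Hoeffding's inequality, outside an event of probability $C\eps^{-20}e^{-c\fl^2}$,
\[
\Big|\sum_{j\in\cQ}\vartheta_j\langle V_j^0w_i,w_{i'}\rangle\Big|\le\sigma\ell\fl\qquad\text{for all }\cQ\text{ and }i,i' .
\]
The $w_i$ are linearly independent on a cell, by unique continuation, and lattice translations multiply them by phases. So the squared norm of $\sum c_iw_i$ over $\cQ$ is comparable to $\ell^2\sum|c_i|^2$.

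Let $u=\widehat G_\pm f$ and $u'=\widehat G_\pm^*f'$ with $\|f\|=\|f'\|=1$. Let $\Pi$ be the orthogonal projection onto $\cW$ in each square. Then
\[
|\langle\vartheta V^0\Pi u,\Pi u'\rangle|\le C\sigma\ell^{-1}\fl\,\|u\|\|u'\|\le C\sigma\ell^{-1}\fl\,\eps^{-2}.
\]
By Proposition \ref{prop:green}(iii), removing the two projections costs at most $C\sigma\ell/\eps$. This proves \eqref{eq:GVG}.

Conjugated by the weight $e^{-\kappa\eps|n|}$, the operator $GV^0G$ is a sum of four operators of the form \eqref{eq:GVG}, multiplied on both sides by functions bounded by one. Indeed, $\rho_\pm\ge e^{-\kappa\eps|n|}$, with equality on the half-plane where $G_\pm$ is applied. Adding the contribution of $\bbE V$, we get
\[
\|GVG\|_*\le C(\sigma\eps^{-3/2}\fl+\sigma^2\eps^{-2})\le C\eps^{-2/3}\fl,\qquad\|(GV)^2\|_*\le C\eps^{1/6}\fl .
\]
Both bounds in \eqref{eq:inverse} now follow from $(1+GV)^{-1}=(1-(GV)^2)^{-1}(1-GV)$.
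\end{proof}

We write $X=O_{\mathbb P}(s)$ if $\|X\mathbf 1_{\cB^c}\|_p\le C_ps$ for every $p<\infty$. By \eqref{eq:MZ}, Proposition \ref{prop:green}(ii) and \eqref{eq:psi},
\begin{equation}\label{eq:born}
\|\rho_-G_-V_A^0\Psi\|+\|\rho_+G_+V_B^0\Psi\|=O_{\mathbb P}\big(\sigma\sqrt{\fl/\eps}\big).
\end{equation}
This improves the deterministic bound by the factor $\eps\sqrt\fl$.

For a sample $S\in\{A,B,AB\}$, let $u_S:=(1+GV_S)^{-1}\Psi$. Then
\[
u_S-\Psi=-(1+GV_S)^{-1}\big(GV_S^0\Psi+G(\bbE V_S)\Psi\big),
\]
so $\|u_S-\Psi\|_*=O_{\mathbb P}(\sigma Q\sqrt{\fl/\eps})$ by \eqref{eq:inverse} and \eqref{eq:born}. Consequently
\begin{equation}\label{eq:source}
V_Su_S=V_S^0\Psi+r_S,\qquad\|r_S\|_*=O_{\mathbb P}\big(\sigma^2Q\sqrt{\fl/\eps}\big).
\end{equation}

If $u$ is a bounded solution for the sample $S$, then $u+GV_Su$ is a bounded solution of the clean problem. Outside $\cB$, the bounded solutions are therefore exactly the functions $u_S\mathbf c$. By \eqref{eq:jump}, the coefficients of $u=u_S\mathbf c$ at $\pm\infty$ are
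\begin{equation}\label{eq:ends}
\mathbf c_+=\mathbf c-\im\ps_3\Psi^*\mathbf 1_{n\ge0}V_Su,\qquad
\mathbf c_-=\mathbf c+\im\ps_3\Psi^*\mathbf 1_{n<0}V_Su .
\end{equation}
In particular $A$ and $B$ have transfer matrices, given by
\begin{equation}\label{eq:M}
M_B=I-\im\ps_3\Psi^*V_Bu_B,\qquad M_A^{-1}=I+\im\ps_3\Psi^*V_Au_A .
\end{equation}
The second matrix is invertible because it conserves flux.

\subsection{Gluing two samples}

\begin{prop}\label{prop:glue}
There is a random variable $e\in[0,1]$ with $\|e\|_4\le C\delta$ such that, on the event $\{e\le1/2\}$, the three transfer matrices exist and
\[
M_{AB}=M_B\,J\,M_A,\qquad J\in SU(1,1),\qquad|J-I|\le e .
\]
In regime (I), $e\le1/2$ always. The constant is independent of the lengths of $A$ and $B$.
\end{prop}
\begin{proof}
We work outside $\cB$. Let $T^\pm:=V_B(1+G_\pm V_B)^{-1}$, acting on the cells of $B$. Then $T^+\Psi=V_Bu_B$, and $T^-$ exists because it is the adjoint of $T^+$. By \eqref{eq:jump}, $T^+=T^--\im T^+\Psi\ps_3\Psi^*T^-$. Together with \eqref{eq:M}, this gives
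\begin{equation}\label{eq:key}
\ps_3\Psi^*T^+=M_B\,\ps_3\Psi^*T^-=M_B\,\ps_3(V_Bu_B)^* .
\end{equation}
For $u=u_{AB}\mathbf c$ we have $V_Bu=T^+(\Psi\mathbf c-G_-V_Au)$. Inserting this in \eqref{eq:ends} and using \eqref{eq:key}, we find
\[
\mathbf c_+=M_B(I+K_B)\mathbf c,\qquad K_B:=\im\ps_3(V_Bu_B)^*G_-V_Au_{AB}.
\]
Exchanging the two sides gives
\[
\mathbf c_-=M_A^{-1}(I+K_A)\mathbf c,\qquad K_A:=-\im\ps_3(V_Au_A)^*G_+V_Bu_{AB}.
\]
So if $|K_A|<1$, then $M_{AB}$ exists and equals $M_BJM_A$ with $J=(I+K_B)(I+K_A)^{-1}$. The matrices $M_A$ and $M_B$ may be exponentially large, but they have been factored out.

We estimate $K_B$; the matrix $K_A$ is treated in the same way. For $f$ supported in $A$ and $f'$ supported in $B$, the quantity $|\langle G_-f,f'\rangle|$ is bounded by each of
\begin{equation}\label{eq:pair}
\|\rho_-G_-f\|\,\|f'\|_*,\qquad\|f\|_*\,\|\rho_+G_+f'\|,\qquad C\eps^{-1}\|f\|_*\|f'\|_* .
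\end{equation}
In regime (I), the last bound gives $|K_B|\le C\sigma^2/\eps^2\le Cc_0^2$. In both regimes, we insert \eqref{eq:source} for $V_Bu_B$ and for $V_Au_{AB}=\mathbf 1_{n<0}V_{AB}u_{AB}$. By \eqref{eq:born} and \eqref{eq:pair}, the terms that contain a remainder are
\begin{equation}\label{eq:rem}
O_{\mathbb P}\Big(\frac{\sigma^3Q\fl}{\eps}+\frac{\sigma^4Q^2\fl}{\eps^2}\Big)=O_{\mathbb P}(\delta).
\end{equation}
The remaining term is $(V_B^0\Psi)^*G_-V_A^0\Psi$. Conditionally on $A$, it is a sum of independent centered variables. By \eqref{eq:MZ} and $|\psi|_j\le C\sqrt\eps$, its conditional $L^p$ norm is at most $C_p\sigma\sqrt\eps\,\|\mathbf 1_{n\ge0}G_-V_A^0\Psi\|$. By \eqref{eq:born}, the term is $O_{\mathbb P}(\sigma^2\sqrt\fl)$.

Thus $K_A,K_B=O_{\mathbb P}(\delta)$. Put $e=|J-I|$ if $\cB$ does not occur and $|K_A|,|K_B|\le1/10$, and put $e=1$ otherwise. In regime (II) we have $\delta\ge c\eps^2$, so $\mathbb P(\cB)\le C\delta^4$. Markov's inequality gives $\|e\|_4\le C\delta$.
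\end{proof}

\subsection{Short samples}

\begin{lemma}\label{lem:short}
For a sample of length $\ell\le\ell_0$,
\[
M=I-\im\ps_3\Psi^*V^0\Psi+M^\flat+O_{\mathbb P}(\delta),
\]
where $M^\flat$ is deterministic, $|M^\flat|\le C\ell\delta$ and $|M^\flat_{12}|\le C\delta$. Moreover, the entry $X:=(\Psi^*V^0\Psi)_{12}$ satisfies
\begin{equation}\label{eq:X}
\|X\|_2=\sqrt{\Gamma\ell}+O(\delta),\qquad\|X\|_4\le C(\sqrt{\Gamma\ell}+\delta).
\end{equation}
\end{lemma}
\begin{proof}
Take $A$ empty and let $B$ be the sample. All weights are comparable to one on $B$. Hence \eqref{eq:born} holds for both $G_+$ and $G_-$ when the norm is restricted to $B$. We have
\[
\Psi^*Vu_B=\Psi^*V\Psi-(V\Psi)^*G_+Vu_B .
\]
As in \eqref{eq:rem}, the last term equals $\sum_{j,j'}Z_{jj'}+O_{\mathbb P}(\delta)$, where $Z_{jj'}:=(V_j^0\Psi)^*G_+V_{j'}^0\Psi$.

The sum over $j\ne j'$ is four times the average of $\sum_{j\in S,\,j'\notin S}Z_{jj'}$ over uniformly random sets $S$ of sites. For each $S$ the two groups are independent. The conditioning argument of Proposition \ref{prop:glue} then bounds the sum by $O_{\mathbb P}(\sigma^2\sqrt\fl)$.

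By Proposition \ref{prop:green}(ii), $|Z_{jj}|\le C\sigma^2\sqrt\fl\,|\psi|_j^2$. Also $\sum_{j\in B}|\psi|_j^4\le C\eps\ell\le C$. So \eqref{eq:MZ} gives $\sum_j(Z_{jj}-\bbE Z_{jj})=O_{\mathbb P}(\delta)$. By \eqref{eq:M}, the expansion holds with
\[
M^\flat:=-\im\ps_3\sum_j\big(\Psi^*(\bbE V_j)\Psi-\bbE Z_{jj}\big).
\]
Each column contributes $O(\delta)$ to $M^\flat$. From one column to the next, the contribution to $M_{12}^\flat$ is multiplied by $e^{-2\im k}$. The geometric sum is $O(\delta)$ by \eqref{eq:psi}.

Finally, \eqref{eq:hadamard} shows that, for $j=(n,m)$,
\[
\langle V_j^0\psi,\overline\psi\rangle=\sigma e^{2\im kn}B_m(g_{\omega_j})+O(\sigma^2|\psi|_j^2),
\]
where both terms are centered. This gives the first part of \eqref{eq:X}. The second follows from \eqref{eq:MZ}, because the $L^4$ and $L^2$ norms are equivalent on the finite-dimensional space of linear functions of $\omega$.
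\end{proof}

\section{The proof of Theorem \ref{thm:law}}\label{sec:proof}
In this section, we pass from samples of length $\ell_0$ to samples of arbitrary length.

The group $SU(1,1)$ acts by M\"obius maps on the unit disc, which carries the metric of curvature $-1$. Let $d(M):=\dist(0,M0)$. Then
\[
|M_{11}|=\cosh\tfrac{d(M)}2,\qquad|M_{12}|=\sinh\tfrac{d(M)}2,\qquad d(M^{-1})=d(M).
\]
Let $z(M)\in\bbC$ have the direction of the point $M0$. Its modulus is $d(M)$ in regime (I) and $\min\{d(M),1\}$ in regime (II). Thus $z(M)$ is the normal coordinate of $M0$, truncated in regime (II). For a sample of length $\ell$, put
\[
n_p(\ell):=\|z(M)\|_p,\qquad N(\ell):=(\bG\ell)^{1/2}.
\]
By \eqref{eq:delta} and \eqref{eq:psi}, $\delta\le N(\ell_0)\le C(\sigma+\delta)\le C\delta^{1/2}$.

\subsection{The phase of the reflection coefficient}

\begin{lemma}\label{lem:phase}
For a sample of any length and $i=1,2$,
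\[
\big|\bbE\,z(M^{\pm1})^i\big|\le C\big(\delta+\bbE|z(M)|^3\big).
\]
\end{lemma}
\begin{proof}
Let $\phi(M):=(M0)^i$. Since $|z(M)^i-2^i\phi(M)|\le C|z(M)|^3$, it suffices to prove $|\bbE\phi(M)|\le C\delta$.

Let $M'$, $M''$ and $M'''$ belong to the columns $[0,\ell-1]$, $[1,\ell]$ and $[0,\ell]$. We apply Proposition \ref{prop:glue} to the last column, and Lemma \ref{lem:short} with length one. Outside an event of probability $O(\delta)$, this gives
\[
M'''=(I+Y_1+Y_2)M',
\]
where $Y_1$ is centered and independent of $M'$, $|Y_1|\le C\sigma$, and $\bbE\min\{|Y_2|,1\}\le C\delta$. In the same way, the first column gives $M'''=M''(I+Y_1'+Y_2')$.

The function $\phi$ is bounded. The functions $H\mapsto\phi(HM)$ and $H\mapsto\phi(MH)$ have bounded first and second derivatives near $H=I$, uniformly in $M$. For the first function this holds because $|M0|\le1$; for the second, because $M$ is a bounded holomorphic function on the disc. Taylor's formula and $\sigma^2\le\delta$ yield
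\[
\bbE\phi(M')=\bbE\phi(M''')+O(\delta)=\bbE\phi(M'')+O(\delta).
\]
On the other hand, translating a sample by one column multiplies $M_{12}$ by $e^{-2\im k}$ and leaves the diagonal unchanged. Hence $\bbE\phi(M'')=e^{-2\im ki}\,\bbE\phi(M')$, and \eqref{eq:psi} proves the claim. The argument for $M^{-1}$ is the same.
\end{proof}

\subsection{Doubling the length}
For adjacent samples $A$ and $B$, write $z_A:=z(M_A)$ and $z_B:=z(M_B^{-1})$. These variables are independent. On $\{e\le1/2\}$ we have $d(M_{AB})=\dist(JM_A0,M_B^{-1}0)$. We claim that
\begin{equation}\label{eq:cosine}
\big|\,|z(M_{AB})|-|z_A-z_B|\,\big|\le C\big(|z_A||z_B|+e\big).
\end{equation}
If $e>1/2$, we are in regime (II) and the claim is trivial. If $\max\{|z_A|,|z_B|\}\ge1/3$, the triangle inequality places both terms on the left within $\min\{|z_A|,|z_B|\}+Ce$ of this maximum. In the remaining case, removing $J$ costs $Ce$. Apply the hyperbolic translation that takes $M_B^{-1}0$ to $0$. The normal coordinate of the image of $M_A0$ is a smooth function of $(z_A,z_B)$, equal to $z_A$ for $z_B=0$ and to $-z_B$ for $z_A=0$. It therefore equals $z_A-z_B+O(|z_A||z_B|)$, which proves \eqref{eq:cosine}.

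\begin{lemma}\label{lem:double}
There is $N_0>0$ such that, whenever $N(\ell)\le N_0$,
\begin{equation}\label{eq:n4}
n_4(\ell)\le CN(\ell+\ell_0).
\end{equation}
If in addition $\ell=2^i\ell_0$ with an integer $i\ge0$, then
\begin{equation}\label{eq:n2}
\big|n_2(\ell)-2\sqrt{\Gamma\ell}\,\big|\le C\big(\delta\sqrt{\eps\ell}+N(\ell)^2\big).
\end{equation}
\end{lemma}
\begin{proof}
We have $|z(M)|\le2|M_{12}|$ and $|z(M)|=2|M_{12}|+O(|M_{12}|^2)$. So Lemma \ref{lem:short} gives \eqref{eq:n4} for $\ell\le\ell_0$ and \eqref{eq:n2} for $\ell=\ell_0$.

Let $A$ and $B$ both have length $\ell$, and suppose $n_4(\ell)\le1$. By Lemma \ref{lem:phase}, the means of $z_A$ and $z_B$ are $O(\delta+n_4(\ell)^2)$. Independent centered variables satisfy
\[
\bbE|X-Y|^4\le\bbE|X|^4+\bbE|Y|^4+6\,\bbE|X|^2\,\bbE|Y|^2 .
\]
Hence \eqref{eq:cosine} implies
\begin{align}
\big|n_2(2\ell)-\sqrt2\,n_2(\ell)\big|&\le C_1\big(n_4(\ell)^2+\delta\big),\label{eq:rec2}\\
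n_4(2\ell)&\le\big(2n_4(\ell)^4+6n_2(\ell)^4\big)^{1/4}+C_1\big(n_4(\ell)^2+\delta\big).\label{eq:rec4}
\end{align}

Let $H\ge1$ be a large constant and $N_0:=H^{-2}$. We prove by induction that $n_4(\ell)\le HN(\ell)$ for $\ell=2^i\ell_0$, as long as $N(\ell)\le N_0$. Suppose this holds up to the length $\ell$. Divide \eqref{eq:rec2} by $\sqrt{2\ell}$ and sum over the preceding scales. Both error terms form geometric series, so
\[
\big|n_2(\ell)-2\sqrt{\Gamma\ell}\,\big|\le C\big(\delta\sqrt{\eps\ell}+H^2N(\ell)^2\big).
\]
In particular $n_2(\ell)\le C_2N(\ell)$, with $C_2$ independent of $H$. Since $\delta\le N(\ell)$, \eqref{eq:rec4} gives
\[
n_4(2\ell)\le\big((2H^4+6C_2^4)^{1/4}+2C_1\big)N(\ell)\le\sqrt2\,HN(\ell)=HN(2\ell)
\]
for large $H$. This completes the induction and proves \eqref{eq:n2}.

A general length is a sum of distinct lengths $2^i\ell_0$ and one length less than $\ell_0$. The triangle inequality gives
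\begin{equation}\label{eq:triangle}
|z(M_{AB})|\le|z_A|+|z_B|+Ce .
\end{equation}
Summing over the pieces and using $\delta\le N(\ell_0)$, we obtain \eqref{eq:n4}.
\end{proof}

In regime (II), the condition $N(\ell)\le N_0$ implies $\ell\le C\eps^{-5}$. All samples used above are therefore admissible.

\subsection{Adding one block}
Fix the smallest $\ell=2^i\ell_0$ with $N(\ell)\ge\delta^{1/3}$. Then $N(\ell)\le\sqrt2\,\delta^{1/3}$. By Lemmas \ref{lem:phase} and \ref{lem:double} and the definition of $\eta$, a sample $B$ of this length satisfies
\begin{equation}\label{eq:moments}
\delta+\bbE|z_B|^3+|\bbE z_B|+|\bbE z_B^2|+\big|\bbE|z_B|^2-4\Gamma\ell\big|\le C\eta\ell .
\end{equation}
For a radial function $\mathcal F$ on the disc we write $\mathcal F(M):=\mathcal F(M0)$, and $\Delta_h$ denotes the hyperbolic Laplacian.

\begin{lemma}\label{lem:step}
Let $\mathcal F$ be smooth and radial, with bounded covariant derivatives of orders one to three. In regime (II), assume also that $\mathcal F$ is bounded. If $A$ has any length and $B$ has length $\ell$, then
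\[
\bbE\mathcal F(M_{AB})=\bbE\mathcal F(M_A)+\Gamma\ell\;\bbE(\Delta_h\mathcal F)(M_A)+O(\eta\ell),
\]
with a constant that depends only on these bounds.
\end{lemma}
\begin{proof}
First we remove $J$:
\[
|\mathcal F(M_{AB})-\mathcal F(M_BM_A)|\le C(e+|z_B|^3).
\]
Indeed, if $d(M_B)\le1$ and $e\le1/2$, then $J^{-1}$ moves the point $M_B^{-1}0$ by at most $Ce$. Otherwise we use the triangle inequality in regime (I) and the boundedness of $\mathcal F$ in regime (II).

Now $\mathcal F(M_BM_A)$ is the value at $M_B^{-1}0$ of the translate of $\mathcal F$ centered at $M_A0$. We expand this translate to second order in normal coordinates at $0$. The remainder is $O(|z_B|^3)$, and the coefficients are bounded and independent of $B$. Averaging over $B$ gives
\[
\mathcal F(M_A)+\tfrac14\,\bbE|z_B|^2\,(\Delta_h\mathcal F)(M_A)+O\big(|\bbE z_B|+|\bbE z_B^2|+\bbE|z_B|^3\big).
\]
The lemma follows from \eqref{eq:moments}.
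\end{proof}

\subsection{Proof of Theorems \ref{thm:law} and \ref{thm:fixed}}
\begin{proof}[Proof of Theorem \ref{thm:law}]
(i) We have $1-\tau_L=\tanh^2(d(M)/2)\le|z(M)|^2$. If $N(L)\le N_0$, the claim follows from \eqref{eq:n4}. Otherwise it is trivial.

(ii) Let $\mathcal F:=f(\cosh^{-2}(d/2))$, where $d$ is the distance from $0$. This is a smooth radial function with compact support. The function $\mathcal F_s:=e^{s\Delta_h}\mathcal F$ is radial and is an average of translates of $\mathcal F$. So $\mathcal F_s$ and its covariant derivatives up to order four are bounded uniformly in $s$. In particular,
\[
\mathcal F_{s+\Gamma\ell}=\mathcal F_s+\Gamma\ell\,\Delta_h\mathcal F_s+O((\Gamma\ell)^2),\qquad(\Gamma\ell)^2\le C\eta\ell .
\]
Lemma \ref{lem:step} now gives
\[
\bbE\mathcal F_s(M_{AB})=\bbE\mathcal F_{s+\Gamma\ell}(M_A)+O(\eta\ell).
\]
If $L$ is a multiple of $\ell$, we remove the blocks one at a time and obtain
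\[
\bbE f(\tau_L)=\mathcal F_{\Gamma L}(0)+O(\eta L)=\bbE f(T_{\Gamma L})+O(\eta L).
\]
For general $L$, there is one more block, of length less than $\ell$. By \eqref{eq:n4} and the triangle inequality, it changes $\bbE f(\tau_L)$ by $O(\delta^{1/3})$. It changes $\mathcal F_{\Gamma L}(0)$ by $O(\Gamma\ell)=O(\delta^{2/3})$.

(iii) In regime (I), $d(M)$ is bounded for a single column, and $d(M_{AB})\le d(M_A)+d(M_B)+C$. Kingman's subadditive ergodic theorem \cite{Kingman}, applied to $d(M)+C$, shows that $d(M)/L$ converges almost surely and in $L^1$ to a constant. The function $\mathcal F:=\log\cosh^2(d/2)$ satisfies
\[
\mathcal F(M)=\log(1/\tau_L)=d(M)+O(1),\qquad\Delta_h\mathcal F=1,
\]
and its covariant derivatives of orders one to three are bounded. By Lemma \ref{lem:step}, $\bbE\log(1/\tau_L)=\Gamma L+O(\eta L)$ when $L$ is a multiple of $\ell$. Hence $|\gamma-\Gamma|\le C\eta$.
\end{proof}

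\begin{proof}[Proof of Theorem \ref{thm:fixed}]
We take the clean structure itself as the reference domain. Since $\lambda$ lies in a common gap, the operators $\cL$ on $\cH_k$ form an analytic Fredholm family near the real axis. The real poles of the inverse are $\pm k$, and they are simple because the flux is nonzero. For small $\kappa$ there are no other poles in $|\operatorname{Im}k|\le\kappa$. Therefore \eqref{eq:psi} and Proposition \ref{prop:green}(i),(ii) hold with $\eps=\fl=1$. In regime (I), Sections \ref{sec:transfer} and \ref{sec:proof} use only these facts, \eqref{eq:hadamard} and \eqref{eq:V}. Finally, $\delta\le C\sigma^2$ and $\bG\le C\sigma^2$ give $\eta\le C\sigma^{8/3}$.
\end{proof}

\begin{appendices}

\section{Proof of Lemma \ref{lem:twoscale}}\label{app:twoscale}
The first estimate holds because $w_i$ and $\nabla w_i$ are bounded. Put $A:=\sqrt{\eps a}\,\alpha_i(\eps x_2)$ and $B:=\sqrt{\eps a}\,\beta_l(\eps x_2)$. Since $\cL_0w_i=0$, we have for $u\in\cH_{4\pi/3}$
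\[
\langle\cL_0(Aw_i),u\rangle=\int A'\,(w_i\,\partial_2\overline u-\overline u\,\partial_2w_i)\,dx ,
\]
where the integral is over one period in $x_1$. Together with $\|\cL(\zeta)-\cL_0\|\le C\eps$, this proves the second estimate. For $u=Bw_l$ the right side equals
\[
\int A'\,\overline B\,(w_i\,\partial_2\overline{w_l}-\overline{w_l}\,\partial_2w_i)\,dx+O(\eps^2)\|\alpha\|_{H^1}\|\beta\|_{H^1}.
\]
By Green's identity, the integral of the bracket over a horizontal period is independent of $x_2$. It is thus $1/a$ times the integral of the bracket over a cell. By \eqref{eq:pauli}, these terms add up exactly to $\eps(-\im\iota v_*\ps_2\alpha',\beta)$.

Up to an operator of norm $O(\eps^2)$, the difference $\cL(\zeta)-\cL_0$ is $\eps$ times a sum of bounded cell forms. The form on the cell $(0,m)$ is the sum of the symmetric form of $-2\im\zeta\partial_1$, the form of $-h$, and $\sgn(m+\frac12)\,\partial_\theta\mathfrak q$. By \eqref{eq:hadamard} and \eqref{eq:pauli}, its matrix on $w_1,w_2$ is
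\[
v_*\zeta\ps_1-h+\sgn(m+\tfrac12)\,t_*\ps_3 .
\]
In each cell we replace $\alpha$ and $\beta$ by their values at $Y=\eps am$. By the Cauchy--Schwarz inequality, the total error in the sum of the cell forms is $O(\eps)\|\alpha\|_{H^1}\|\beta\|_{H^1}$. What remains is a Riemann sum of step $\eps a$ for a function whose total variation is at most $C\|\alpha\|_{H^1}\|\beta\|_{H^1}$. It differs from the integral by the same order. This proves the last estimate, and the same argument for the $L^2$ product proves the third. \qed

\section{Optimality of the rate for odd deformations}\label{app:sharp}
Let $g_1,g_2,\dots$ be smooth odd functions whose span is dense in the odd part of $L^2(\partial D)$. Suppose that no finite family $g_1,\dots,g_q$ has the property stated in Theorem \ref{thm:rate}. Then there is a sequence with $q\to\infty$, $\eps\to0$ and convergent $h$, along which
\[
\sum_{i\le q}\ \sum_{1\le\eps m\le2}|B_m(g_i)|^2\le\eps^3/q .
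\]
We denote the limit of $h$ by $h$ again. By \eqref{eq:mode} and averaging over the rows, we can choose $m$ with $1\le\eps m\le2$ such that
\begin{equation}\label{eq:goodrow}
\sum_{i\le q}|B_m(g_i)|^2\le C\eps^4/q,\qquad\sum_{m'}2^{-|m-m'|}\,|y-\varphi|^2_{(0,m')}\le C\eps^3 .
\end{equation}

Move the origin to $z_{(0,m)}$. Let $u$ be the mode of Proposition \ref{prop:mode} in the original variables, divided by the number $c_m$ of Section \ref{sec:rate}. Note that $|c_m|\asymp\sqrt\eps$. Put $\widetilde u:=u\circ R_\eps$, which vanishes on $\partial D$. By \eqref{eq:goodrow}, $u-w$ and $\widetilde u-w$ are $O(\eps)$ in $H^1$ on compact subsets of $\Omega$. For $\widetilde u-w$ this holds up to $\partial D$. Along a subsequence,
\[
\frac{u-w}{\eps}\to u_1,\qquad\frac{\widetilde u-w}\eps\to\widetilde u_1=u_1+x^\perp\cdot\nabla w .
\]
By elliptic regularity, the second limit holds in $C^1$ up to $\partial D$. We have $(-\Delta-\lambda_*)\widetilde u_1=hw$ in $\Omega$ and $\widetilde u_1=0$ on $\partial D$. The quasi-periodicity of $u$ shows that $u_1(x_1+1,x_2)-e^{4\pi\im/3}u_1(x)$ is a constant multiple of $w$.

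Let $\chi$ and $\chi_0$ be the components of $\widetilde u_1$ and $u_1$ whose parity under $F$ is opposite to that of $w$. Then
\[
(-\Delta-\lambda_*)\chi=0,\qquad\chi|_{\partial D}=0,\qquad\chi=\chi_0+x^\perp\cdot\nabla w ,
\]
and $\chi_0(x_1+1,x_2)=e^{4\pi\im/3}\chi_0(x)$. Since $\int_{\partial D}g_i(\partial_\nu w)^2\,ds=0$, the first bound in \eqref{eq:goodrow} gives, for every $i$,
\[
0=\lim\frac1\eps\int_{\partial D}g_i\,(\partial_\nu\widetilde u)^2\,ds=2\int_{\partial D}g_i\,\partial_\nu w\,\partial_\nu\chi\,ds .
\]
The function $\partial_\nu w\,\partial_\nu\chi$ is odd, so it vanishes. Hence $\chi$ has zero Cauchy data on an arc where $\partial_\nu w\ne0$. By unique continuation, $\chi=0$ in the connected set $\Omega$.

It follows that $x^\perp\cdot\nabla w=x_1\partial_2w-x_2\partial_1w$ is quasi-periodic in $x_1$ with the same multiplier as $w$. This forces $\partial_2w=0$. Then $w$ vanishes on the vertical segments issuing from the obstacles, and hence everywhere. This contradiction completes the proof of Theorem \ref{thm:rate}. \qed

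\end{appendices}

\end{document}
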